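\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}\par\smallskip}

\DeclareMathOperator{\Dperf}{D_{perf}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ktop}{\mathrm{K}_0^{\mathrm{top}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sM}{s\mathrm{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cC}{\mathcal{C}}
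\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[The integral Hodge conjecture in families of CY2 categories]{The integral Hodge conjecture in families of two-dimensional Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if one fiber of a family of two-dimensional Calabi--Yau categories over a complex variety is the derived category of a twisted K3 or abelian surface, then every fiber satisfies the integral Hodge conjecture. This removes both hypotheses on the Hodge class from a theorem of Perry: the class need not remain Hodge in the family, and its square is arbitrary. The main step is a specialization theorem for integral correspondences between categories and hyperk\"ahler varieties, which holds without any Calabi--Yau assumption.
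\end{abstract}

\maketitle

\section{Introduction}

An integral Hodge class on a smooth projective complex variety need not be algebraic \cite{AH}. There are nevertheless geometric conditions that force algebraicity, as in Voisin's theorem on codimension two classes on cubic fourfolds \cite{Voi}. Perry \cite{Per} explained this example through a piece of the derived category which behaves like a K3 surface. He formulated the integral Hodge conjecture for categories and gave a criterion for it in the two-dimensional Calabi--Yau case. That criterion treats one Hodge class at a time, and asks for a K3 or abelian surface in the Hodge locus of the class. We show that a single such surface, anywhere in the family, suffices for all classes on all fibers.

\subsection{Hodge classes on CY2 categories}
Let $\cC \subset \Dperf(X)$ be an admissible subcategory, with $X$ smooth and proper over $\bC$. Its topological K-theory $\Ktop(\cC)$ carries a Hodge structure and an Euler pairing $\chi$; we put $(x,y) = -\chi(x,y)$. A class is \emph{algebraic} if it comes from an object of $\cC$. The \emph{integral Hodge conjecture} for $\cC$ asserts that the group $\Hdg(\cC,\bZ)$ of integral Hodge classes consists of algebraic classes. One calls $\cC$ a \emph{CY2 category} if $[2]$ is a Serre functor and $\mathrm{HH}^0(\cC) = \bC$. A \emph{CY2 category over $S$} is an $S$-linear admissible subcategory of $\Dperf(X)$, with $X \to S$ smooth and proper, whose fibers are CY2 categories.

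Suppose one fiber of such a family is the derived category of a twisted K3 or abelian surface. By \cite[Theorem 1.1]{Per}, a Hodge class $w$ on another fiber is algebraic provided that $w$ remains Hodge along all of $S$, and that $(w,w) \geq -2$ in the K3 case or $(w,w) \geq 0$ in the abelian case. Our main result removes both conditions.

\begin{theorem}\label{theorem-main}
Let $\cC$ be a CY2 category over a complex variety $S$. Suppose that for some point $1 \in S(\bC)$ we have $\cC_1 \simeq \Dperf(T,\beta)$, where $T$ is a projective K3 or abelian surface and $\beta \in \Br(T)$. Then the integral Hodge conjecture holds for $\cC_s$ for every $s \in S(\bC)$. Moreover, the algebraic classes of each $\cC_s$ contain a positive definite lattice of rank $2$.
\end{theorem}

To obtain the full conjecture for a category, the method of \cite{Per} needs three inputs \cite[Remark 8.3]{Per}: an algebraic class of positive square, a fiber which is a twisted surface, and the presence of such a fiber in every Hodge locus. The first was expected there to follow from the second. The third was checked for cubic and Gushel--Mukai fourfolds by means of their period maps. Theorem~\ref{theorem-main} confirms the expectation and dispenses with the third input. The conclusion also holds when $\cC_1$ is any CY2 category with sufficiently many hyperk\"ahler moduli spaces (Theorem~\ref{theorem-general}).

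For varieties we obtain the following.

\begin{corollary}\label{corollary-fourfolds}
Let $X \to S$ be a smooth proper family of fourfolds over a complex variety, whose fibers have torsion free cohomology and $h^{2,0} = 0$. Suppose $\Dperf(X)$ has an $S$-linear semiorthogonal decomposition in which each component is either $\Dperf(S)$ or a CY2 category as in Theorem~\ref{theorem-main}. Then for every $s \in S(\bC)$, all Hodge classes in $\rH^4(X_s,\bZ)$ are algebraic.
\end{corollary}

This recovers the known cases of cubic and Gushel--Mukai fourfolds without any information on the image of the period map.

\subsection{Hyperk\"ahler models and their specializations}
The usual way to represent a Hodge class in a category is to deform an object of that class along its Hodge locus. This is done in \cite{Per}, in the work on stability conditions \cite{BLMNPS, PPZ} (see \cite{BMS} for a survey), and in the later variational results \cite{HP, Per2}. In the setting of Theorem~\ref{theorem-main}, however, the Hodge locus in $S$ may be a single point $s$. We do not know that $\cC_s$ has a stability condition, or even a simple object.

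We instead transport a correspondence which controls the entire lattice. A \emph{hyperk\"ahler model} for a pair $(\cC,v)$, with $v \in \Ktop(\cC)$, consists of a projective hyperk\"ahler variety $M$ of K3$^{[n]}$ or generalized Kummer type, and a twisted family of complexes of class $v$ over $M$ which induces an isomorphism $v^{\perp} \cong \rH^2(M,\bZ)$ (Definition~\ref{definition-model}). The complexes need not be simple, so $M$ need not be a moduli space. This weaker notion survives specialization.

\begin{theorem}\label{theorem-specialization}
Let $S$ be a smooth connected complex curve, $X \to S$ a smooth proper morphism, and $\cC \subset \Dperf(X)$ an $S$-linear admissible subcategory. Let $v$ be a section of the local system $\Ktop(\cC/S)$. If $(\cC_s,v_s)$ has a hyperk\"ahler model for uncountably many $s \in S(\bC)$, then it has one for every $s \in S(\bC)$.
\end{theorem}

The proof rests on the smooth filling theorem of Koll\'ar, Laza, Sacc\`a, and Voisin \cite{KLSV}. A model reduces the integral Hodge conjecture for $\cC$ to the corresponding statement for curve classes on $M$, which is a theorem of Mongardi and Ottem \cite{MO}. The idea of such a reduction is theirs: they applied it to the variety of lines on a cubic fourfold, and Benedetti and Song \cite{BS} applied it to Debarre--Voisin varieties.

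To deduce Theorem~\ref{theorem-main}, we show that some class $v$ of positive square necessarily remains Hodge in the family. Perry's smoothness theorem then lets us deform a moduli space of sheaves of class $v$ on $(T,\beta)$, which gives models for all nearby fibers.

\begin{remark}
We do not prove the integral Hodge conjecture for an arbitrary CY2 category. As in \cite{Per}, the base $S$ is irreducible, and our argument does not cover categories that are joined to a surface only by a chain of families. The obstacle is that a model obtained by specialization is not known to deform in a new direction.
\end{remark}

\subsection{Organization of the paper}
In \S\ref{section-models} we define hyperk\"ahler models and relate them to the integral Hodge conjecture. Theorem~\ref{theorem-specialization} is proved in \S\ref{section-specialization}. In \S\ref{section-moduli} we construct models from moduli spaces of objects, and in \S\ref{section-proofs} we assemble the proofs of Theorem~\ref{theorem-main} and Corollary~\ref{corollary-fourfolds}.

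\subsection{Conventions}
Varieties are integral, separated, and of finite type over $\bC$; the ambient scheme $X$ of a category may be disconnected. Functors are derived. We say that a projective hyperk\"ahler variety is of \emph{K3 or Kummer type} if it has dimension at least $4$ and is deformation equivalent to a Hilbert scheme of points on a K3 surface or to a generalized Kummer variety. Numbers of statements in \cite{Per} and \cite{KLSV} refer to the arXiv versions.

\section{Hyperk\"ahler models}\label{section-models}

In this section we attach a Mukai homomorphism to any twisted family of complexes, and use it to convert curves into objects.

\subsection{Hodge structures}
Let $\cC \subset \Dperf(X)$ be admissible, with $X$ smooth and proper over $\bC$. We write $\Lambda = \Lambda(\cC)$ for the weight $2$ Hodge structure $\Ktop(\cC)(-1)$, and recall the following from \cite[\S5.1]{Per}.

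The group $\Lambda$ is a direct summand of $\Ktop(X)$, and the Chern character makes $\Lambda_{\bQ}$ a summand of the Hodge structure $\bigoplus_k \rH^{2k}(X,\bQ)(k-1)$. The Euler pairing is integer valued and is given by
\[
\chi(x,y) = \int_X \ch(x^{\vee}) \ch(y) \td(X).
\]
If $\pi \colon \Dperf(X) \to \cC$ is right adjoint to the inclusion, then semiorthogonality gives
\begin{equation}\label{equation-projection}
\chi(x, \pi F) = \chi(x,F) \qquad \text{for } x \in \Lambda, \ F \in \Dperf(X).
\end{equation}
For a family over $S$, the groups $\Lambda_s = \Lambda(\cC_s)$ form a variation of Hodge structures on which $\chi$ is flat.

By Chow's lemma and resolution of singularities, the rational cohomology of a smooth proper variety embeds in that of a smooth projective one. Hence each $\Lambda_{s,\bQ}$ is polarizable. Applying the same argument to the generic fiber shows that the variation is polarizable over a dense Zariski open subset of $S$.

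\subsection{Mukai homomorphisms}
Let $M$ be a smooth projective variety, and let $p$ and $q$ be the projections of $M \times X$ to $M$ and $X$. For $P \in \Dperf(M \times X)$ and $x \in \Lambda$, put
\[
\langle x, P \rangle = p_*\bigl(\ch(P) \cdot q^*(\ch(x^{\vee})\td(X))\bigr) \in \rH^{*}(M,\bQ),
\]
and write $\langle x,P \rangle_i$ for the component in $\rH^i$. Then $\langle x,P\rangle_0 = \chi(x,P_m)$ for $m \in M$, and for $V \in \Dperf(M)$ we have
\begin{equation}\label{equation-tensor}
\langle x, P \otimes V \rangle_2 = \rk(V) \langle x,P \rangle_2 + \langle x,P \rangle_0 \, c_1(V).
\end{equation}

Fix $v \in \Lambda$ and set $v^{\perp} = \{ x \in \Lambda \mid \chi(x,v) = 0 \}$. Let $\alpha \in \Br(M)$, and let $\cE$ be an $\alpha$-twisted perfect complex on $M \times X$. We say that $\cE$ has \emph{class $v$} if $\chi(x,\cE_m) = \chi(x,v)$ for all $x \in \Lambda$. In that case, choose an $\alpha^{-1}$-twisted perfect complex $W$ on $M$ of nonzero rank, and define the \emph{Mukai homomorphism}
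\[
\theta_{\cE} \colon v^{\perp} \to \rH^2(M,\bQ), \qquad \theta_{\cE}(x) = \frac{1}{\rk W} \langle x, \cE \otimes W \rangle_2 .
\]
This does not depend on $W$: if $W'$ is another choice, apply \eqref{equation-tensor} to both sides of
\[
(\cE \otimes W) \otimes (W' \otimes W'^{\vee}) \simeq (\cE \otimes W') \otimes (W \otimes W'^{\vee}).
\]
The map $\theta_{\cE}$ commutes with pullback in $M$. It is unchanged if $\cE$ or $W$ is replaced by the direct sum of its shifted cohomology sheaves. If $v$ is a Hodge class, then $\theta_{\cE}$ is a morphism of Hodge structures.

When $\cE$ is a family of objects of $\cC$, the class $\langle x, \cE \otimes W \rangle$ is, by Riemann--Roch, the Chern character of the image of $x$ under the map on topological K-theory induced by $F \mapsto p_* \mathcal{H}om(q^*F, \cE \otimes W)$. So $\theta_{\cE}$ does not depend on the embedding of $\cC$. For a universal family it is the usual Mukai homomorphism, up to sign.

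\begin{definition}\label{definition-model}
A \emph{hyperk\"ahler model} for $(\cC,v)$ is a triple $(M,\alpha,\cE)$ as above such that:
\begin{enumerate}
\item $M$ is a projective hyperk\"ahler variety of K3 or Kummer type.
\item $\cE$ has class $v$.
\item $\theta_{\cE}$ maps $v^{\perp}$ isomorphically onto $\rH^2(M,\bZ) \subset \rH^2(M,\bQ)$.
\end{enumerate}
\end{definition}

\subsection{From curves to objects}

\begin{theorem}[{\cite[Theorem 0.1]{MO}}]\label{theorem-MO}
If $M$ is a projective hyperk\"ahler variety of K3 or Kummer type, then every Hodge class in $\rH_2(M,\bZ)$ is an integral combination of classes of curves.
\end{theorem}

\begin{proposition}\label{proposition-model-IHC}
Suppose that $\Lambda$ is torsion free, $\chi$ is nondegenerate on $\Lambda$, and $v \in \Lambda$ is primitive. If $(\cC,v)$ has a hyperk\"ahler model, then the integral Hodge conjecture holds for $\cC$.
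\end{proposition}

\begin{proof}
Let $(M,\alpha,\cE)$ be a model. By \eqref{equation-projection} and nondegeneracy, $v$ is the class of $\pi(\cE_m)$. Thus $v$ is algebraic, and $\theta_{\cE}$ is an isomorphism of Hodge structures onto $\rH^2(M,\bZ)$.

Let $w \in \Hdg(\cC,\bZ)$. Through $\theta_{\cE}$, the function $x \mapsto \chi(x,w)$ on $v^{\perp}$ becomes a homomorphism $\rH^2(M,\bZ) \to \bZ$ whose complexification kills $\rH^{2,0}$ and $\rH^{0,2}$. It is therefore given by a Hodge class in $\rH_2(M,\bZ)$. By Theorem~\ref{theorem-MO} there are smooth projective curves $B_i$, morphisms $f_i \colon B_i \to M$, and integers $n_i$ such that
\[
\chi(x,w) = \sum_i n_i \int_{B_i} f_i^* \theta_{\cE}(x) \qquad \text{for all } x \in v^{\perp}.
\]
Since $\Br(B_i) = 0$, the pullback of $\cE$ can be regarded as an untwisted complex $\cE_i$ on $B_i \times X$. Let $F_i = \pi(q_*\cE_i) \in \cC$. For $x \in v^{\perp}$ we have $\langle x,\cE_i \rangle_0 = 0$, so \eqref{equation-projection} and Grothendieck--Riemann--Roch give
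\[
\chi(x,F_i) = \int_{B_i} \langle x,\cE_i \rangle \td(B_i) = \int_{B_i} \langle x,\cE_i \rangle_2 = \int_{B_i} f_i^*\theta_{\cE}(x).
\]
In the last equality we computed the Mukai homomorphism of $\cE_i$ using $W = \cO_{B_i}$. Hence $w - \sum n_i [F_i]$ is annihilated by $\chi(x,-)$ for all $x \in v^{\perp}$. It therefore lies in $\bQ v \cap \Lambda = \bZ v$, and $w$ is algebraic.
\end{proof}

\subsection{Analytic families}
Our families of models will not always be projective over the base, so we need to work analytically. On a complex manifold, a bounded complex with coherent cohomology is perfect. It has a Chern character in rational cohomology, defined by resolving by real analytic vector bundles over relatively compact open sets \cite{AH}, which is additive, multiplicative, and compatible with pullback. Thus the class of $\cE$ and the map $\theta_{\cE}$ make sense for analytic twisted complexes, once $W$ is given.

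\begin{lemma}\label{lemma-analytic}
Let $\cC \subset \Dperf(X)$, $S$, and $v$ be as in the first two sentences of Theorem~\ref{theorem-specialization}, and let $\Delta \subset S^{\an}$ be a disc. Let $\cM \to \Delta$ be a proper holomorphic submersion with projective fibers, and let $\alpha \in \rH^2(\cM,\cO^*)$. Let $\cE$ be an $\alpha$-twisted perfect complex on $\cM \times_{\Delta} X_{\Delta}$, and $W$ an $\alpha^{-1}$-twisted perfect complex on $\cM$ of rank $r \neq 0$. If the three conditions of Definition~\ref{definition-model} hold for one fiber, then $(\cC_t,v_t)$ has a hyperk\"ahler model for every $t \in \Delta$.
\end{lemma}

\begin{proof}
The families $\cM$ and $X_{\Delta}$ are topologically trivial, and $\ch(\cE \otimes W)$ and $\td(X/S)$ are classes on the total spaces. So for a flat section $x$ of $\Lambda$, the classes $\langle x_t, \cE_t \otimes W_t \rangle$ are flat. Hence conditions (2) and (3) hold on all fibers. So does (1), as a K\"ahler deformation of a hyperk\"ahler manifold is hyperk\"ahler.

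It remains to make the data on a fiber algebraic. The determinant of $W$ trivializes $\alpha^r$, so $\alpha_t$ comes from $\rH^2(\cM_t,\mu_{|r|})$. It is thus the analytification of an algebraic Brauer class, which is represented by an Azumaya algebra because $\cM_t$ is projective. Replace $\cE_t$ and $W_t$ by the sums of their shifted cohomology sheaves. These sheaves correspond to coherent modules over Azumaya algebras on proper schemes, so they are algebraic by GAGA.
\end{proof}

\section{Specialization of hyperk\"ahler models}\label{section-specialization}

This section contains the proof of Theorem~\ref{theorem-specialization}. We use the following result.

\begin{theorem}[{\cite[Theorem 0.7]{KLSV}}]\label{theorem-KLSV}
Consider a projective morphism to a disc whose general fiber is a hyperk\"ahler manifold, and whose monodromy on $\rH^2(-,\bQ)$ is finite. After a finite base change, it is bimeromorphic over the base to a smooth proper family all of whose fibers are projective hyperk\"ahler manifolds.
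\end{theorem}

This supplies the variety $M$ at a special point. Our task is to carry the Brauer class and the twisted family across the bimeromorphic map while keeping $\theta$ an integral isomorphism.

\begin{proof}[Proof of Theorem~\ref{theorem-specialization}]
Fix $0 \in S(\bC)$. We may replace $S$ by any smooth connected curve mapping to $S$, and $0$ by a point lying over it.

\step{1}{Spreading out a model.}
The morphism $X \to S$ is defined over a countable algebraically closed field $k \subset \bC$. Choose $s \in S(\bC) \setminus S(k)$ for which there is a model, and choose a complex $W$ for it. The point $s$ lies over the generic point of the $k$-curve $S$, and the model and $W$ are defined over a finitely generated extension of $k(S)$ in $\bC$. They therefore spread out to a smooth projective family, with a Brauer class and twisted perfect complexes, over a complex variety dominating $S$. The given data is the fiber at a point over $s$.

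Take a curve through that point which dominates $S$, and let $U$ be its normalization. We replace $S$ by its normalization in the function field of $U$, which is finite and surjective over $S$ and contains $U$ as an open subset. After shrinking, we have $U = S \setminus \{0\}$, a smooth projective morphism $M \to U$, a class $\alpha \in \Br(M)$, and twisted perfect complexes $\cE$ on $M \times_S X$ and $W$ on $M$.

By the flatness observed in the proof of Lemma~\ref{lemma-analytic}, every fiber over $U$ is a model, and $\theta_{\cE}$ identifies the local system $v^{\perp}|_U$ with that of the groups $\rH^2(M_t,\bZ)$. Since $v^{\perp}$ is a local system on all of $S$, the monodromy on $\rH^2(M_t,\bZ)$ around $0$ is trivial.

\step{2}{Filling in the family.}
Let $\overline{M} \to S$ be a projective extension of $M \to U$ with smooth total space. Apply Theorem~\ref{theorem-KLSV} near $0$. The required base change can be realized by a finite cover of $S$, after which we choose $\overline{M}$ anew. We obtain a disc $\Delta$ around $0$, a smooth proper family $\cM' \to \Delta$ of projective hyperk\"ahler manifolds, and a complex manifold $\cZ$ with proper bimeromorphic morphisms over $\Delta$
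\[
\overline{M}_{\Delta} \xleftarrow{\ f \ } \cZ \xrightarrow{\ g \ } \cM' .
\]

Over the punctured disc $\Delta^*$, the canonical bundles of $M_{\Delta^*}$ and $\cM'_{\Delta^*}$ are pulled back from $\Delta^*$, hence trivial. Choose trivializing forms $\omega$ and $\omega'$. Each of $f^*\omega$ and $g^*\omega'$ generates the direct image of the canonical bundle of $\cZ_{\Delta^*}$ on $\Delta^*$, so they differ by a unit. Thus $f$ and $g$ have the same ramification divisor in $\cZ_{\Delta^*}$. Let $V \subset \cZ_{\Delta^*}$ be its complement. Then $f$ and $g$ identify $V$ with open subsets of $M_{\Delta^*}$ and $\cM'_{\Delta^*}$, over which they are isomorphisms, and whose complements are analytic of codimension at least $2$. Recall that removing such a subset from a complex manifold does not change $\rH^2$ with constant coefficients.

\step{3}{Extending the Brauer class.}
Lift $\alpha$ to $a \in \rH^2(M,\mu_{\ell})$ for some $\ell \geq 1$. The family $\cM'$ is topologically trivial with simply connected fibers, so both restriction maps
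\[
\rH^2(\cM',\mu_{\ell}) \to \rH^2(\cM'_{\Delta^*},\mu_{\ell}) \to \rH^2(V,\mu_{\ell})
\]
are isomorphisms. Let $a' \in \rH^2(\cM',\mu_{\ell})$ be the class with $a'|_V = a|_V$, and let $\alpha' \in \rH^2(\cM',\cO^*)$ be its image.

The Gysin image $f_*g^*a' \in \rH^2(\overline{M}_{\Delta},\mu_{\ell})$ agrees with $a$ on $V$, hence on $M_{\Delta^*}$. By Mayer--Vietoris for the cover of $\overline{M}$ by $M$ and $\overline{M}_{\Delta}$, the class $a$ extends to $\overline{a} \in \rH^2(\overline{M},\mu_{\ell})$. Singular and \'etale cohomology agree for finite coefficients, so $\overline{a}$ defines an algebraic class $\overline{\alpha} \in \Br(\overline{M})$ extending $\alpha$.

The class $f^*\overline{a} - g^*a'$ vanishes on $V$, whose complement in $\cZ$ is a divisor. It is therefore a combination of the classes of the components of that divisor. By the Kummer sequence, its image in $\rH^2(\cZ,\cO^*)$ is trivial. In other words,
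\begin{equation}\label{equation-gerbes}
f^*\overline{\alpha} = g^*\alpha' \quad \text{in } \rH^2(\cZ,\cO^*).
\end{equation}

\step{4}{Extending the twisted family.}
We may assume that $\cE$ and $W$ are sums of shifted twisted coherent sheaves. A coherent sheaf on an open substack of a noetherian algebraic stack extends to the whole stack. Applying this to a gerbe of class $\overline{\alpha}$, we extend $\cE$ and $W$ to twisted complexes $\overline{\cE}$ on $\overline{M} \times_S X$ and $\overline{W}$ on $\overline{M}$. They are perfect because these schemes are smooth.

Fix an isomorphism of gerbes realizing \eqref{equation-gerbes}, and use it to define
\[
\cE' = (g \times \mathrm{id})_*(f \times \mathrm{id})^* \overline{\cE}, \qquad W' = g_*f^*\overline{W}.
\]
By Grauert's coherence theorem, these are perfect complexes on the manifolds $\cM' \times_{\Delta} X_{\Delta}$ and $\cM'$, twisted by $\alpha'$ and $\alpha'^{-1}$ respectively. We have $\rk W' = \rk W$, and $\cE' \otimes W'$ is isomorphic to $\cE \otimes W$ over $V \times_{\Delta} X_{\Delta}$.

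For general $t \in \Delta^*$, the varieties $M_t$ and $\cM'_t$ are birational, and the complement of $V_t$ in each has codimension at least $2$. Birational projective hyperk\"ahler varieties are deformation equivalent \cite[Theorem 4.6]{Huy}, so $\cM'_t$ is of K3 or Kummer type. For $x \in \Lambda_t$, the classes $\langle x, \cE'_t \otimes W'_t \rangle$ and $\langle x, \cE_t \otimes W_t \rangle$ agree on $V_t$. Hence $\cE'_t$ has class $v_t$, and $\theta_{\cE'_t}$ is the composition of isomorphisms
\[
v_t^{\perp} \xrightarrow{\ \theta_{\cE_t} \ } \rH^2(M_t,\bZ) \cong \rH^2(V_t,\bZ) \cong \rH^2(\cM'_t,\bZ).
\]
Lemma~\ref{lemma-analytic}, applied to $(\cM',\alpha',\cE',W')$, now gives a model for $(\cC_0,v_0)$.
\end{proof}

\section{CY2 categories with enough moduli}\label{section-moduli}

In this section we isolate the properties of twisted surfaces that we need, and show that they yield models on an analytic open subset of the base.

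For a CY2 category $\cC$ over a variety $S$ and a section $v$ of $\Ktop(\cC/S)$, consider the stack of objects $E$ of class $v$ in the fibers of $\cC$ with $\mathrm{Hom}(E,E) = \bC$ and $\mathrm{Ext}^{<0}(E,E) = 0$. It is a $\mathbf{G}_m$-gerbe over an algebraic space $\sM(\cC/S,v)$ locally of finite type \cite[Lemma 7.3]{Per}, which therefore carries a twisted universal family. We omit $S$ when it is a point.

\begin{theorem}[{\cite[Theorem 1.4]{Per}}]\label{theorem-smooth}
If $v_s$ is a Hodge class for all $s \in S(\bC)$, then $\sM(\cC/S,v) \to S$ is smooth.
\end{theorem}

\subsection{Definitions and examples}

\begin{definition}\label{definition-enough}
Let $\cC$ be a CY2 category over $\bC$. A primitive class $v \in \Hdg(\cC,\bZ)$ with $(v,v) > 0$ is \emph{good} if some open subspace $M \subset \sM(\cC,v)$ is a smooth projective variety with smooth Albanese map, and the restriction of the universal family to a fiber $K$ of that map is a hyperk\"ahler model for $(\cC,v)$.

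We say that $\cC$ has \emph{enough moduli} if the following hold.
\begin{enumerate}
\item $\Lambda$ is torsion free, and $(-,-)$ is symmetric and nondegenerate of positive index $4$.
\item $\Lambda_{\bC} = \rH^{2,0} \oplus \rH^{1,1} \oplus \rH^{0,2}$, where $\rH^{2,0} = \bC\sigma$ and $(\sigma,\overline{\sigma}) > 0$.
\item $\Hdg(\cC,\bZ)$ has a saturated positive definite sublattice of rank $2$, and every such sublattice contains a good class.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma-surfaces}
If $T$ is a projective K3 or abelian surface and $\beta \in \Br(T)$, then $\Dperf(T,\beta)$ has enough moduli.
\end{lemma}

\begin{proof}
Here $\Lambda$ is the twisted Mukai lattice \cite[Remark 6.5]{Per}. It has signature $(4,20)$ or $(4,4)$ and satisfies (1) and (2), and its Hodge classes form a lattice of signature $(2,\rho(T))$. Let $P$ be a saturated positive definite sublattice of rank $2$ of the latter. A Hodge class of rank zero has the form $(0,D,e)$ with $D \in \mathrm{NS}(T)$, and has square $D^2$. By the Hodge index theorem, the rank does not vanish identically on $P$. So $P$ contains a primitive class $v$ of positive rank with $(v,v) \geq 6$.

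Let $M$ be the moduli space of stable $\beta$-twisted sheaves of class $v$ for a general polarization. It is a smooth projective variety with trivial canonical bundle, so its Albanese map is smooth, and it is open in $\sM(\Dperf(T,\beta),v)$. If $T$ is a K3 surface, then $K = M$ is of K3$^{[n]}$ type and the Mukai homomorphism $v^{\perp} \to \rH^2(M,\bZ)$ is an isomorphism \cite[Theorems 3.16 and 3.19]{Yos2}. If $T$ is abelian, then the Albanese fiber $K$ is of generalized Kummer type and the Mukai homomorphism $v^{\perp} \to \rH^2(K,\bZ)$ is an isomorphism. This is \cite[Theorem 0.2]{Yos1} for $\beta = 0$, and \cite[Appendix]{DMMN} in general. Thus $v$ is good.
\end{proof}

\begin{example}
The Kuznetsov components of cubic fourfolds, and of Gushel--Mukai fourfolds and sixfolds, have enough moduli. Their Mukai lattices satisfy (1) and (2) and contain a positive definite plane of algebraic classes. Every primitive Hodge class of positive square is good, by \cite[Theorem 29.2]{BLMNPS} and \cite[Theorem 1.5]{PPZ}.
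\end{example}

\subsection{Positive classes that remain Hodge}
A priori the Mukai pairing need not polarize the transcendental part of the general fiber. We compare it with an actual polarization, as in the study of Hodge structures of K3 type with real multiplication \cite{Zar, vG}.

\begin{proposition}\label{proposition-positive}
Let $\cC$ be a CY2 category over a smooth connected curve $S$, and suppose $\cC_1$ has enough moduli for some $1 \in S(\bC)$. After a finite \'etale base change, $\Ktop(\cC/S)$ contains a constant saturated positive definite sublattice of rank $2$ whose elements are Hodge classes at every point.
\end{proposition}

\begin{proof}
Trivialize the local system on the universal cover $\widetilde{S}$, with fiber $\Lambda$. Let $N \subset \Lambda$ be the saturated sublattice of classes which are Hodge at every point of $\widetilde{S}$. It is stable under monodromy. Over a dense Zariski open subset $U \subset S$ the variation has a polarization, which is definite on $N$. As $\pi_1(U) \to \pi_1(S)$ is surjective, the monodromy on $N$ is finite. So it suffices to show that $N$ has positive index at least $2$.

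Choose a disc $\Delta \subset \widetilde{S}$ around a lift of $1$, small enough that the real plane $\Pi_t$ underlying $\rH^{2,0}_t \oplus \rH^{0,2}_t$ is positive definite for all $t \in \Delta$. Its orthogonal complement $\rH^{1,1}_{t,\bR}$ then has positive index $2$. Hodge loci are closed analytic subsets, so a class which is Hodge on $\Delta$ belongs to $N$. If the line $\rH^{2,0}_t$ is constant on $\Delta$, it follows that $N = \Hdg(\cC_1,\bZ)$, and we are done.

Assume that it is not constant. Choose $s \in \Delta$ so that every element of $\Lambda_{\bQ}$ or $\mathrm{End}(\Lambda_{\bQ})$ which is Hodge at $s$ is Hodge on all of $\Delta$; this excludes only countably many points. Let $\psi$ be a polarization of the Hodge structure at $s$, with sign chosen so that it is positive on $\Pi_s$ and negative on $\rH^{1,1}_{s,\bR}$. Define $A \in \mathrm{End}(\Lambda_{\bQ})$ by
\[
(x,y) = \psi(Ax,y).
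\]
Then $A$ is a Hodge automorphism at $s$, self-adjoint for $\psi$. It preserves the $\psi$-definite subspaces $\Pi_s$ and $\rH^{1,1}_{s,\bR}$, so it is diagonalizable over $\bR$. Its eigenspaces $E_{\mu} \subset \Lambda_{\bR}$ are mutually orthogonal for both forms. It acts on $\rH^{2,0}_s$, and hence on $\Pi_s$, by a real scalar $\lambda$, which is positive because both forms are positive on $\Pi_s$. It follows that the Mukai pairing has positive index $2$ on $E_{\lambda}$. For $\mu \neq \lambda$ we have $E_{\mu} \subset \rH^{1,1}_{s,\bR}$, and the Mukai pairing on $E_\mu$ equals $\mu\psi$, so it is definite.

By the choice of $s$, the map $A$ preserves $\rH^{2,0}_t$ for all $t \in \Delta$. By continuity it acts there by $\lambda$. Thus $\rH^{2,0}_t$ is a nonconstant family of isotropic lines in the nondegenerate space $E_{\lambda} \otimes \bC$, which forces $\dim E_{\lambda} \geq 3$.

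Let $\mu \neq \lambda$ be a Galois conjugate of $\lambda$. Since $A$ is rational, $\dim E_{\mu} = \dim E_{\lambda} \geq 3$. A definite subspace of $\rH^{1,1}_{s,\bR}$ of dimension at least $3$ is negative. So the sum of the eigenspaces for all conjugates of $\lambda$, including $\lambda$, has positive index $2$. The sum of the remaining eigenspaces therefore has positive index $4 - 2 = 2$. It is defined over $\bQ$ and lies in $\rH^{1,1}_{s,\bR}$, so by the choice of $s$ it lies in $N_{\bR}$.
\end{proof}

\subsection{Deforming a proper moduli space}

\begin{proposition}\label{proposition-open}
Let $\cC$ be a CY2 category over a smooth connected curve $S$, and let $v$ be a section of $\Ktop(\cC/S)$ which is Hodge at every point. If $v_1$ is good for some $1 \in S(\bC)$, then $(\cC_t,v_t)$ has a hyperk\"ahler model for all $t$ in a disc around $1$.
\end{proposition}

\begin{proof}
Let $K \subset M \subset \sM(\cC_1,v_1)$ be as in Definition~\ref{definition-enough}, and let $Y \subset \sM(\cC/S,v)$ be a quasi-compact open subspace containing $M$. By Theorem~\ref{theorem-smooth}, $Y$ is smooth over $S$. It need not be separated, so we work with charts. Below, $\Delta$ is a disc around $1$ which we shrink as needed.

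\step{1}{A proper deformation of $M$.}
Choose an \'etale surjection $Y' \to Y$ from an affine scheme, and put $R = Y' \times_Y Y'$. Cover $M^{\an}$ by finitely many open sets $U_i$, each with a lift to an open embedding $U_i \to (Y'_1)^{\an}$ that extends to an open embedding $U_i \times \Delta \to (Y')^{\an}$ over $S$. This is possible because $Y' \to S$ is smooth.

On $U_i \cap U_j$, the two lifts give a map to $R^{\an}$. Both projections $R^{\an} \to (Y')^{\an}$ are local isomorphisms, so this map extends uniquely to a germ of a section of the first projection along $(U_i \cap U_j) \times \{1\}$. Composing with the second projection gives a germ of an isomorphism between the $i$-th and $j$-th charts. By uniqueness, these germs satisfy the cocycle condition. As $M$ is compact, after shrinking the $U_i$ and $\Delta$ they glue to a proper holomorphic submersion $\cM \to \Delta$ with $\cM_1 = M$. It comes with a map to $Y^{\an}$ over $S$ which locally lifts to open embeddings into $(Y')^{\an}$.

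\step{2}{The fibers are projective.}
Each $\cM_t$ is K\"ahler, being a small deformation of $M$. It maps to a single connected component of the smooth algebraic space $Y_t$, whose function field has transcendence degree $\dim \cM_t$. Rational functions on this component pull back to meromorphic functions on $\cM_t$. Since the map is a local isomorphism in charts, a transcendence basis pulls back to functions whose differentials are independent at a general point. Thus $\cM_t$ is both K\"ahler and Moishezon, hence projective. (Moduli of simple objects are used to prove algebraicity in a similar way in \cite{TV}.)

\step{3}{The models.}
Let $\alpha \in \rH^2(\cM,\cO^*)$ be the class of the pullback of the moduli gerbe. Let $\cE$ be the pullback to $\cM \times_{\Delta} X_{\Delta}$ of the sum of the shifted cohomology sheaves of the universal family. Choose a section of $\cM \to \Delta$ through a point of $K$. The gerbe is trivial along it, so $\cE$ restricts there to an untwisted perfect complex $F$ on $X_{\Delta}$. Then
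\[
W = p_* \mathcal{H}om(\cE, q^*F)
\]
is an $\alpha^{-1}$-twisted perfect complex on $\cM$ of rank $\chi(v,v) \neq 0$.

The section also defines a relative Albanese map for $\cM \to \Delta$, which is a submersion along $\cM_1$. After shrinking $\Delta$, the preimage $\cK$ of the zero section is therefore smooth and proper over $\Delta$, with $\cK_1 = K$. Its fibers are projective by Step~2. Now apply Lemma~\ref{lemma-analytic} to the restrictions of $\alpha$, $\cE$, and $W$ to $\cK$.
\end{proof}

\section{Proofs of the main results}\label{section-proofs}

We first prove the general form of the main theorem, and then deduce the statements of the introduction.

\begin{theorem}\label{theorem-general}
Let $\cC$ be a CY2 category over a complex variety $S$, and suppose that one fiber $\cC_1$ has enough moduli. Then for every $s \in S(\bC)$:
\begin{enumerate}
\item $(\cC_s,v)$ has a hyperk\"ahler model for some primitive class $v$.
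\item The integral Hodge conjecture holds for $\cC_s$.
\item The algebraic classes of $\cC_s$ contain a positive definite lattice of rank $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is a morphism from a smooth connected curve to $S$ whose image contains $1$ and $s$. The assertions concern only the fiber $\cC_s$, so we may assume that $S$ is such a curve. By Proposition~\ref{proposition-positive}, after passing to a connected finite \'etale cover there is a constant saturated positive definite lattice $P \subset \Ktop(\cC/S)$ of rank $2$ consisting of Hodge classes.

Since $\cC_1$ has enough moduli, $P$ has a section $v$ such that $v_1$ is good. By Proposition~\ref{proposition-open}, the pair $(\cC_t,v_t)$ has a model for all $t$ in a disc. By Theorem~\ref{theorem-specialization}, it has one for $t = s$. The class $v_s$ is primitive because $v_1$ is, which proves (1).

By parallel transport from $1$, the group $\Lambda_s$ is torsion free and its pairing is nondegenerate. Hence (2) follows from Proposition~\ref{proposition-model-IHC}. Finally, (3) follows by applying (2) to the classes in $P_s$.
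\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Combine Lemma~\ref{lemma-surfaces} and Theorem~\ref{theorem-general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary-fourfolds}]
The decomposition restricts to one of $\Dperf(X_s)$. Each component satisfies the integral Hodge conjecture, either because it is the derived category of a point or by Theorem~\ref{theorem-main}. The conjecture is additive under semiorthogonal decompositions \cite[Lemma 5.20]{Per}, so it holds for $\Dperf(X_s)$. By \cite[Proposition 5.16]{Per}, this implies the algebraicity of all Hodge classes in $\rH^4(X_s,\bZ)$, provided that $\rH^*(X_s,\bZ)$ is torsion free and $\rH^{2m}(X_s,\bC) = \rH^{m,m}(X_s)$ for $m > 2$. The first condition is assumed, and the second follows from $h^{2,0} = 0$ by duality.
\end{proof}

\end{document}
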